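\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[On $5$-Independent Sets in Abelian Groups]{On $5$-Independent Sets in Abelian Groups: Character Moments, a Conjecture of Bajnok and Ruzsa, and Lee Codes of Distance Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s(G,t)$ be the largest size of a subset of a finite abelian group $G$ with no nontrivial signed relation of length at most $t$. In 2003, Bajnok and Ruzsa conjectured that $s(\Z_N,t)/N^{1/\lfloor t/2\rfloor}$ has a limit as $N\to\infty$ exactly when $t$ is even. They settled $t=2$ and $t=3$ by exact formulas.

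In this paper, we prove the conjecture for $t=5$. First, we show that a $5$-independent set of size at least $\sqrt{(1/7+\varepsilon)|G|}$ in a large abelian group $G$ is disjoint from a subgroup of index two. The constant $1/7$ is best possible. Second, we deduce that the upper limit of $s(\Z_N,5)/\sqrt N$ over odd $N$ equals $1/\sqrt7$, while over even $N$ it is at least $1/\sqrt6$.

We then apply these results to the Lee metric. The least index of a lattice in $\Z^n$ that has minimum Lee distance at least $6$ and contains a vector of odd weight is $(7+o(1))n^2$. The greatest length of a linear code over $\Z_7$ with Lee distance at least $6$ and $2j+1$ check symbols is $(1+o(1))7^j$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How large can a subset of an abelian group be if it satisfies no short linear relation? The question arises in additive number theory, in the construction of designs, and in coding theory, where the subset is the set of columns of a parity-check matrix.

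When only relations of length three are forbidden, the extremal sets have positive density. Their size then depends on the arithmetic of the group, and a subgroup of index two is particularly helpful because its complement has no relation of odd length. The corresponding phenomenon for graphs is described by a theorem of Andr\'asfai, Erd\H os and S\'os \cite{AES}. One of its cases says that a graph on $N$ vertices with minimum degree greater than $2N/7$ and no cycle of length $3$ or $5$ is bipartite.

Once relations of length four are forbidden as well, the sets are Sidon sets and have only $O(\sqrt N)$ elements. Arguments based on density no longer apply directly, and it becomes hard to tell whether the arithmetic of the group still affects the leading constant.

\subsection{The Bajnok--Ruzsa Conjecture}
Let $G$ be a finite abelian group of order $N$. Following Bajnok and Ruzsa \cite{BR}, we call $A=\{a_1,\dots,a_n\}\subseteq G$ \emph{$t$-independent} if
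\[
z_1a_1+\cdots+z_na_n\neq0
\quad\text{for all integers } z_i \text{ with } 1\le|z_1|+\cdots+|z_n|\le t.
\]
The largest size of such a set is denoted by $s(G,t)$, and $\Z_N$ denotes the cyclic group of order $N$.

It is shown in \cite{BR} that $s(\Z_N,t)$ has order of magnitude $N^{1/\lfloor t/2\rfloor}$ for fixed $t\ge2$. Moreover, $s(\Z_N,2)=\lfloor(N-1)/2\rfloor$, and
\[
s(\Z_N,3)=
\begin{cases}
\lfloor N/4\rfloor,&\text{if $N$ is even};\\
(1+1/p)N/6,&\text{if $N$ is odd and $p$ is its least prime divisor with $p\equiv5 \pmod 6$};\\
\lfloor N/6\rfloor,&\text{otherwise}.
\end{cases}
\]
The following conjecture was proposed there; see also the monograph \cite{Bajnok}.

\begin{conj}[\cite{BR}, Bajnok and Ruzsa]\label{conj:BR}
Let $t\ge2$. The limit
\[
\lim_{N\to\infty}\frac{s(\Z_N,t)}{N^{1/\lfloor t/2\rfloor}}
\]
exists if and only if $t$ is even. In particular, $s(\Z_N,5)/\sqrt N$ has no limit.
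\end{conj}

For $t=4$, the conjectured value of the limit is $1/\sqrt3$. For $t=5$, the bounds of \cite{BR} are
\begin{equation}\label{eq:BRbounds}
\left(\frac1{\sqrt{15}}-o(1)\right)\sqrt N\le s(\Z_N,5)\le\left(\frac1{\sqrt2}+o(1)\right)\sqrt N.
\end{equation}
To the best of our knowledge, no case of Conjecture~\ref{conj:BR} with $t\ge4$ has been decided before.

\subsection{Lee Codes and Sidon Sets}
The \emph{Lee weight} of $z\in\Z^n$ is $\|z\|=|z_1|+\cdots+|z_n|$. The \emph{minimum Lee distance} of a lattice $\Lambda\subseteq\Z^n$ is the least weight of a nonzero vector of $\Lambda$. All our lattices have finite index. We call $\Lambda$ \emph{even} if all its vectors have even weight. The relations of a $t$-independent set form a lattice of minimum Lee distance at least $t+1$, and every such lattice arises in this way; see Lemma~\ref{lem:lattice}.

Much is known about equality in the counting bounds for these lattices. For odd distances, equality is the lattice case of the Golomb--Welch conjecture \cite{GW}, recently treated by Chen, Huang and Luo \cite{CHL}. For distance $6$, the code--anticode bound \cite{Etzion} says that the index is at least $4n^2+2$. Zhang and Ge \cite{ZG} proved that for $n\ge3$ this is attained only when $n=3$ or $11$.

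Less is known about the asymptotic constants. The code--anticode bound replaces $1/\sqrt2$ by $1/2$ in \eqref{eq:BRbounds}. In the other direction, Singer difference sets \cite{Singer} give $5$-independent sets of size about $\sqrt{N/6}$ for special even $N$. Related lattice constructions appear in \cite{Kovacevic,XZ}. Thus a factor of $3/2$ separates the best upper and lower bounds on the index.

Two lines of work on sparse extremal problems are close to ours. Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} showed that nearly extremal graphs without $K_{2,3}$ and without a pentagon are nearly bipartite. In our setting this concerns sets of size close to $\sqrt N/2$, which is larger than any known infinite family. Conlon, Fox, Sudakov and Zhao \cite{CFSZ} showed that results on equations in five variables can be transferred from dense sets to large Sidon sets, and Prendiville \cite{Prendiville} gave a Fourier-analytic treatment. To decide Conjecture~\ref{conj:BR} for $t=5$, we need a transference that keeps track of the exact constant.

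\begin{question}\label{que:main}
How large can a $5$-independent set be if the group has odd order? Is the answer smaller than $\sqrt{N/6}$ by a constant factor?
\end{question}

\subsection{Our Contribution}
Our first main result is a structure theorem that holds in all large abelian groups.

\begin{thm}\label{thm:structure}
For every $\varepsilon>0$ there is an $N_0$ with the following property. Let $G$ be an abelian group of order $N\ge N_0$, and let $A\subseteq G$ be $5$-independent with
\[
|A|^2\ge\left(\frac17+\varepsilon\right)N.
\]
Then $G$ has a subgroup $H$ of index $2$ such that $A\cap H=\varnothing$. The constant $1/7$ cannot be decreased.
\end{thm}

Our second main result answers Question~\ref{que:main} and shows how the divisors of $N$ enter. Put
\[
\beta(N):=\max_{d\mid N}\ \frac1d\left\lfloor\frac{d+3}{10}\right\rfloor.
\]

\begin{thm}\label{thm:odd}
For every $\varepsilon>0$ there is an $N_0$ such that every abelian group $G$ of odd order $N\ge N_0$ satisfies
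\[
s(G,5)^2\le(\beta(N)+\varepsilon)N.
\]
For odd $N$ we have $\beta(N)\le1/7$, and $\beta(N)\le2/17$ if $7\nmid N$.
\end{thm}

Together with Singer's construction, this proves Conjecture~\ref{conj:BR} for $t=5$.

\begin{thm}\label{thm:conj}
The sequence $s(\Z_N,5)/\sqrt N$ has no limit. More precisely,
\[
\limsup_{N\text{ prime}}\frac{s(\Z_N,5)}{\sqrt N}\le\frac1{\sqrt{10}},\qquad
\limsup_{N\text{ odd}}\frac{s(\Z_N,5)}{\sqrt N}=\frac1{\sqrt7},\qquad
\limsup_{N\text{ even}}\frac{s(\Z_N,5)}{\sqrt N}\ge\frac1{\sqrt6}.
\]
\end{thm}

Table~\ref{tab:constants} collects the resulting constants. The entries $1/4$ and $1/15$ come from the earlier bounds recalled above.

\begin{table}[ht]
\centering
\caption{Bounds on $\limsup s(\Z_N,5)^2/N$ for Several Classes of $N$}
\label{tab:constants}
\begin{tabular}{c|c|c|c|c}
\hline
$N$ & even & odd & coprime to $14$ & prime\\ \hline
lower bound & $1/6$ & $1/7$ & $1/9$ & $1/15$\\
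upper bound & $1/4$ & $1/7$ & $2/17$ & $1/10$\\ \hline
\end{tabular}
\end{table}

Finally, we obtain two asymptotically exact results on Lee codes.

\begin{thm}\label{thm:Lee}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item As $n\to\infty$, the least index of a lattice in $\Z^n$ that has minimum Lee distance at least $6$ and is not even is $(7+o(1))n^2$.
\item As $j\to\infty$, the greatest length of a linear code over $\Z_7$ with minimum Lee distance at least $6$ and $2j+1$ check symbols is $(1+o(1))7^j$.
\end{enumerate}
\end{thm}

We do not settle Conjecture~\ref{conj:BR} for $t=4$ or for $t\ge6$. For $t=4$, we show in Proposition~\ref{pro:four} that the conjectured size $\sqrt{N/3}$ is reached asymptotically along an infinite sequence of cyclic groups.

\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes the notation and states the two results from the literature on which the upper bounds depend. Section~\ref{sec:model} uses character moments to replace a $5$-independent set by a set of positive density. Section~\ref{sec:upper} derives the upper bounds. Section~\ref{sec:constructions} gives the constructions and completes the proofs of Theorems~\ref{thm:structure}, \ref{thm:conj} and~\ref{thm:Lee}.

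\section{Notations and Preliminaries}\label{sec:pre}

\subsection{Independent Sets and Lattices}
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For $A=\{a_1,\dots,a_n\}\subseteq G$, let $\varphi_A:\Z^n\to G$ be the homomorphism with $\varphi_A(e_i)=a_i$. The following correspondence is standard; compare \cite{HA}.

\begin{lem}\label{lem:lattice}
Let $t\ge2$.
\begin{enumerate}[label=(\alph*)]
\item The set $A$ is $t$-independent if and only if $\ker\varphi_A$ has minimum Lee distance at least $t+1$.
\item If $\Lambda\subseteq\Z^n$ has minimum Lee distance at least $t+1$, then the images of $e_1,\dots,e_n$ form a $t$-independent set $A$ of size $n$ in $\Z^n/\Lambda$, and $\ker\varphi_A=\Lambda$.
\item If $A$ is disjoint from a subgroup of index $2$, then $\ker\varphi_A$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) restates the definition. In (b), the images are distinct because $\|e_i-e_j\|=2\le t$ for $i\ne j$, and the rest follows from (a). In (c), reducing $\sum z_ia_i=0$ modulo the subgroup shows that $\sum z_i$ is even. Hence $\|z\|$ is even.
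\end{proof}

For a $5$-independent set $A$ of size $n\ge1$ in a group $G$ of order $N$, we write
\[
S:=A\cup(-A),\qquad k:=2n,\qquad \sigma:=\frac{k^2}{2N}=\frac{2n^2}{N},
\]
and
\[
r(x):=\left|\{(s,s')\in S^2:s+s'=x\}\right|\qquad(x\in G).
\]
Thus $r(x)$ is the coefficient of $x$ in the square of $S$ in the group ring $\Z[G]$.

\begin{lem}\label{lem:basic}
Let $A$ be $5$-independent. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item $|S|=k$, $r(0)=k$, and $r(x)\le2$ for $x\ne0$.
\item No five elements of $S$, with repetition allowed, have sum $0$.
\item $N\ge4n^2+2$, and so $\sigma<1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\varphi_A$ is injective on the vectors of weight at most $2$, because two such vectors differ by a vector of weight at most $4$. In particular, it maps the $2n$ vectors $\pm e_i$ bijectively onto $S$. The zero vector is an ordered sum of two of these vectors in exactly $2n$ ways, and a nonzero vector is such a sum in at most two ways. This gives (a).

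A sum of five vectors $\pm e_i$ has weight $1$, $3$ or $5$, so it does not lie in $\ker\varphi_A$. This gives (b).

For (c), let $V$ be the set of the $2n^2+1$ vectors of weight $0$ or $2$. The sets $V$ and $V+e_1$ are disjoint by parity. Any two vectors in their union differ by a vector of weight at most $5$, so $\varphi_A$ is injective on the union.
\end{proof}

\subsection{Characters and Moments}
Let $\widehat G$ be the group of complex characters of $G$. For $X\subseteq G$, put $\chi(X)=\sum_{x\in X}\chi(x)$. For $f:G\to\mathbb R$, put
\[
\widehat f(\chi):=\frac1N\sum_{x\in G}f(x)\chi(x).
\]
Orthogonality of characters gives
\begin{equation}\label{eq:orth}
\sum_{\chi}|\widehat f(\chi)|^2=\frac1N\sum_xf(x)^2,
\qquad
\sum_{\chi}\widehat f(\chi)^5=\frac1{N^4}\sum_{x_1+\cdots+x_5=0}f(x_1)\cdots f(x_5).
\end{equation}

Since $S=-S$, the numbers
\[
\lambda(\chi):=\frac{\chi(S)}{k}
\]
are real and lie in $[-1,1]$. We will use two of their power sums.

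\begin{lem}\label{lem:moments}
If $A$ is $5$-independent, then
\[
\sum_{\chi}\lambda(\chi)^4\le\frac3{2\sigma}
\qquad\text{and}\qquad
\sum_{\chi}\lambda(\chi)^5=0.
\]
\end{lem}

\begin{proof}
The sum $\sum_\chi\chi(S)^j$ equals $N$ times the number of $j$-tuples from $S$ with sum $0$. For $j=5$ this number is $0$, by Lemma~\ref{lem:basic}(b). For $j=4$, by Lemma~\ref{lem:basic}(a), it is
\[
\sum_xr(x)r(-x)\le k^2+2\sum_{x\ne0}r(x)\le3k^2.
\]
Dividing by $k^4$ gives $\sum_\chi\lambda(\chi)^4\le3N/k^2=3/(2\sigma)$.
\end{proof}

\subsection{Removal and Sumsets}
We write $5B=\{b_1+\cdots+b_5:b_i\in B\}$. The first result we need is Green's arithmetic removal lemma for five variables.

\begin{thm}[\cite{Green}, Green]\label{thm:removal}
For every $\gamma>0$ there is a $\rho>0$ with the following property. Let $G$ be an abelian group of order $N$, and let $X_1,\dots,X_5\subseteq G$. Suppose that $x_1+\cdots+x_5=0$ has at most $\rho N^4$ solutions with $x_i\in X_i$. Then one can delete at most $\gamma N$ elements from each $X_i$ so that no solution remains.
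\end{thm}

The second is Kneser's theorem, applied to five equal summands.

\begin{thm}[\cite{Kneser}, Kneser]\label{thm:Kneser}
Let $B$ be a nonempty subset of a finite abelian group $G$, and let $H=\{h\in G:h+5B=5B\}$. Then
\[
|5B|\ge5|B+H|-4|H|.
\]
\end{thm}

\section{A Dense Model with the Exact Constant}\label{sec:model}

In this section, we replace $S$ by a set of positive density that still has no five elements summing to zero. The method is to average $S$ over a set on which its large characters are almost constant, as in \cite{Green,Prendiville}. What matters for us is that the resulting density is $\sigma$, with no loss of a constant factor. This comes from inserting the pointwise bound $r(x)\le2$ into the second moment of the averaged function.

\begin{thm}\label{thm:model}
For every $\varepsilon\in(0,1/2)$ there is an $N_1$ with the following property. Let $G$ be an abelian group of order $N\ge N_1$, and let $A\subseteq G$ be $5$-independent with $\sigma\ge\varepsilon$. Then there is a set $B\subseteq G$ such that
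\begin{enumerate}[label=(\alph*)]
\item $B=-B$ and $0\notin5B$;
\item $|B|\ge(\sigma-\varepsilon)N$;
\item if $H$ is a subgroup of index $2$ with $B\cap H=\varnothing$, then $|S\cap H|\le\varepsilon k$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\delta=\varepsilon^2/10$ and $\gamma=\delta^2/10$, and let $\rho$ be given by Theorem~\ref{thm:removal} for this $\gamma$. Define
\[
\eta=\min\left\{\frac12,\frac{\rho\varepsilon\delta^5}{8}\right\},\qquad
D=\frac{3}{2\varepsilon\eta^4},\qquad
M=\left\lceil\frac{2\pi}{\eta}\right\rceil.
\]
These numbers depend only on $\varepsilon$. Since $k=\sqrt{2\sigma N}\ge\sqrt{2\varepsilon N}$, we can choose $N_1$ so that $M^D/k\le\delta$.

\smallskip\noindent\emph{Step 1: averaging.}
Let $\Gamma=\{\chi\in\widehat G:|\lambda(\chi)|\ge\eta\}$. By Lemma~\ref{lem:moments}, $|\Gamma|\le D$. Divide the unit circle into $M$ equal half-open arcs. By the pigeonhole principle, there is a set $U\subseteq G$ with $|U|\ge N/M^D$ such that each $\chi\in\Gamma$ maps $U$ into a single arc. Hence $|\chi(u)-\chi(u')|\le\eta$ for all $u,u'\in U$ and $\chi\in\Gamma$. Put
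\[
w(\chi):=\frac{|\chi(U)|^2}{|U|^2}=\frac1{|U|^2}\sum_{u,u'\in U}\operatorname{Re}\chi(u-u').
\]
Then $0\le w(\chi)\le1$ for every $\chi$, and $w(\chi)\ge1-\eta$ for $\chi\in\Gamma$. Define
\[
f(x):=\frac{N}{k|U|^2}\left|\{(s,u,u')\in S\times U\times U:s+u-u'=x\}\right|.
\]
The function $f$ is nonnegative, has mean $1$, and satisfies $f(-x)=f(x)$. Moreover,
\[
\widehat f(\chi)=\lambda(\chi)w(\chi).
\]

\smallskip\noindent\emph{Step 2: the second moment.}
By \eqref{eq:orth} and orthogonality,
\[
\frac1N\sum_xf(x)^2=\sum_\chi\lambda(\chi)^2w(\chi)^2
\le\sum_\chi\lambda(\chi)^2w(\chi)
=\frac{N}{k^2|U|^2}\sum_{u,u'\in U}r(u'-u).
\]
By Lemma~\ref{lem:basic}(a), the last sum is at most $k|U|+2|U|^2$. Therefore
\begin{equation}\label{eq:second}
\frac1N\sum_xf(x)^2\le\frac{N}{k|U|}+\frac{2N}{k^2}
\le\delta+\frac1\sigma\le\frac{1+\delta}{\sigma}\le\frac2\varepsilon,
\end{equation}
where we used $\varepsilon\le\sigma<1/2$.

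\smallskip\noindent\emph{Step 3: the fifth moment.}
Since $\sum_\chi\lambda(\chi)^5=0$,
\[
\sum_\chi\widehat f(\chi)^5=\sum_\chi\lambda(\chi)^5\left(w(\chi)^5-1\right).
\]
For $\chi\in\Gamma$ we have $|w(\chi)^5-1|\le5\eta$ and $|\lambda(\chi)|\le1$. For $\chi\notin\Gamma$ we have $|w(\chi)^5-1|\le1$ and $|\lambda(\chi)|<\eta$. In both cases the summand has absolute value at most $5\eta\lambda(\chi)^4$. By \eqref{eq:orth} and Lemma~\ref{lem:moments},
\begin{equation}\label{eq:fifth}
\frac1{N^4}\sum_{x_1+\cdots+x_5=0}f(x_1)\cdots f(x_5)\le\frac{15\eta}{2\sigma}\le\frac{8\eta}{\varepsilon}\le\rho\delta^5.
\end{equation}

\smallskip\noindent\emph{Step 4: the set $B$.}
Let $B_0=\{x\in G:f(x)\ge\delta\}$, so that $B_0=-B_0$. By \eqref{eq:fifth}, the equation $x_1+\cdots+x_5=0$ has at most $\rho N^4$ solutions in $B_0$. Apply Theorem~\ref{thm:removal} with $X_1=\cdots=X_5=B_0$, and let $R$ be the union of the five deleted sets. Then
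\[
B:=B_0\setminus\bigl(R\cup(-R)\bigr)
\]
satisfies (a), and $|B_0\setminus B|\le10\gamma N=\delta^2N$. The Cauchy--Schwarz inequality and \eqref{eq:second} give
\begin{equation}\label{eq:outside}
\frac1N\sum_{x\notin B}f(x)\le\delta+\frac1N\sum_{x\in B_0\setminus B}f(x)
\le\delta+\delta\sqrt{\frac2\varepsilon}\le\frac{3\delta}{\sqrt\varepsilon}\le\frac\varepsilon3.
\end{equation}
Applying the Cauchy--Schwarz inequality on $B$, we obtain
\[
\left(1-\frac\varepsilon3\right)^2\le\left(\frac1N\sum_{x\in B}f(x)\right)^2\le\frac{|B|}N\cdot\frac{1+\delta}{\sigma}.
\]
Hence $|B|/N\ge\sigma(1-2\varepsilon/3-\delta)\ge\sigma-\varepsilon$, which is (b).

Finally, suppose that $H$ has index $2$ and $B\cap H=\varnothing$. Let $\psi$ be the character equal to $1$ on $H$ and to $-1$ elsewhere. By \eqref{eq:outside},
\[
\lambda(\psi)w(\psi)=\widehat f(\psi)=\frac2N\sum_{x\in H}f(x)-1\le\frac{2\varepsilon}3-1<0.
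\]
Since $0\le w(\psi)\le1$, it follows that $\lambda(\psi)\le2\varepsilon/3-1$. On the other hand, $\lambda(\psi)=2|S\cap H|/k-1$. Thus $|S\cap H|\le\varepsilon k/3$, which proves (c).
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We first treat sets of positive density, and then apply Theorem~\ref{thm:model}. The next lemma is a routine consequence of Kneser's theorem. Its first part also follows from the theorem of Andr\'asfai, Erd\H os and S\'os quoted in the introduction.

\begin{lem}\label{lem:dense}
Let $G$ be an abelian group of order $N$, and let $B\subseteq G$ satisfy $B=-B$ and $0\notin5B$.
\begin{enumerate}[label=(\alph*)]
\item If $|B|>2N/7$, then $B$ is disjoint from a subgroup of index $2$.
\item If $N$ is odd, then $|B|\le2\beta(N)N$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $B$ is nonempty. Let $H$ be as in Theorem~\ref{thm:Kneser}, let $d$ be its index, and let $\overline B$ be the image of $B$ in $G/H$. The set $5B$ is a union of cosets of $H$ and does not contain $0$, so it is disjoint from $H$. Hence $0\notin\overline B$, and Theorem~\ref{thm:Kneser} gives $d-1\ge5|\overline B|-4$. We therefore have
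\begin{equation}\label{eq:quotient}
\overline B=-\overline B,\qquad 0\notin\overline B,\qquad
\frac{|B|}N\le\frac{|\overline B|}d,\qquad |\overline B|\le\frac{d+3}5.
\end{equation}

Suppose that $|B|>2N/7$. Then $2d/7<|\overline B|\le(d+3)/5$, so $d<7$ and $|\overline B|=1$. The inequality $2d/7<1$ now gives $d\le3$. The only element of $\overline B$ is nonzero and equal to its negative, so $d$ is even. Thus $d=2$, which proves (a).

Suppose that $N$ is odd. Then $G/H$ has no element of order $2$, so $\overline B$ splits into pairs $\{x,-x\}$. By \eqref{eq:quotient}, $|\overline B|\le2\lfloor(d+3)/10\rfloor$. Since $d\mid N$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We may assume that $\varepsilon<1/2$. Let $N\ge N_1$ be odd, and suppose that $A$ is $5$-independent with $|A|^2>(\beta(N)+\varepsilon)N$. Then $\sigma>2\beta(N)+2\varepsilon$. Theorem~\ref{thm:model} gives a set $B=-B$ with $0\notin5B$ and $|B|>2\beta(N)N$. This contradicts Lemma~\ref{lem:dense}(b).

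It remains to bound $\beta(N)$. The quantity $\lfloor(d+3)/10\rfloor/d$ equals $0$ for $d<7$, equals $1/d$ for $7\le d\le16$, and equals $2/17$ for $d=17$. For $d\ge19$, it is at most $(d+3)/(10d)\le11/95<2/17$. The stated bounds follow.
\end{proof}

Next we prove the first assertion of Theorem~\ref{thm:structure}. The dense model only locates most of $S$, so a further argument is needed to remove the exceptional elements.

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:structure}]
We may assume that $\varepsilon\le1/100$. By hypothesis, $\sigma\ge2/7+2\varepsilon$. For large $N$, Theorem~\ref{thm:model} gives a set $B=-B$ with $0\notin5B$ and $|B|>2N/7$. By Lemma~\ref{lem:dense}(a), $B$ is disjoint from a subgroup $H$ of index $2$. By Theorem~\ref{thm:model}(c), the set $S_1=S\setminus H$ has at least $0.99k$ elements.

Put $W=S_1+S_1$, so that $W\subseteq H$. There are $|S_1|^2-|S_1|$ ordered pairs from $S_1$ with nonzero sum. By Lemma~\ref{lem:basic}(a), each nonzero sum occurs at most twice. For large $N$, we obtain
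\[
|W|\ge\frac{|S_1|^2-|S_1|}2\ge0.48k^2=0.96\,\sigma N>\frac N4=\frac{|H|}2.
\]
Suppose that $a\in A\cap H$. Then $W$ and $-a-W$ are subsets of $H$ of size greater than $|H|/2$, so they intersect. This gives $s_1,\dots,s_4\in S_1$ with $a+s_1+s_2+s_3+s_4=0$, contrary to Lemma~\ref{lem:basic}(b). Hence $A\cap H=\varnothing$.
\end{proof}

\section{Constructions and the Remaining Proofs}\label{sec:constructions}

\subsection{Independent Sets from Sidon Sets}
A subset $D$ of an abelian group is a \emph{Sidon set} if $d_1+d_2=d_3+d_4$, with all $d_i\in D$, implies that $\{d_1,d_2\}=\{d_3,d_4\}$ as multisets. Singer \cite{Singer} proved that for every prime power $q$ the cyclic group of order $q^2+q+1$ contains a Sidon set of size $q+1$.

The following device, which records the sum of the coefficients of a relation in an extra coordinate, is well known; see, for example, \cite{Kovacevic,RS,XZ}.

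\begin{lem}\label{lem:sidon}
Let $D$ be a Sidon set in an abelian group $K$, and let $m\ge6$. Then $\{1\}\times D$ is $5$-independent in $\Z_m\times K$.
\end{lem}

\begin{proof}
Consider a relation with coefficient vector $z$, where $1\le\|z\|\le5$. The first coordinate gives $m\mid\sum z_i$, and hence $\sum z_i=0$. So $\|z\|$ is $2$ or $4$. The second coordinate then reads $d_1=d_2$ or $d_1+d_2=d_3+d_4$, where no element of $D$ occurs on both sides. Both are impossible.
\end{proof}

\begin{example}
The set $\{0,1,3\}$ is a Sidon set in $\Z_7$. With $m=6$, we obtain the $5$-independent set $\{1,7,31\}$ in $\Z_{42}$. Similarly, $\{0,1,3,9\}\subseteq\Z_{13}$ and $m=7$ give the $5$-independent set $\{1,22,29,78\}$ in the group $\Z_{91}$ of odd order.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:conj} and of the last assertion of Theorem~\ref{thm:structure}]
Let $q$ be an odd power of $41$, and put $v=q^2+q+1$. Then $v$ is odd, and $v\equiv1\pmod{21}$ because $q\equiv-1\pmod{21}$. Thus $\Z_m\times\Z_v$ is cyclic for $m\in\{6,7,9\}$. Singer's theorem and Lemma~\ref{lem:sidon} give
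\begin{equation}\label{eq:lower}
s(\Z_N,5)^2\ge(q+1)^2>\frac Nm\qquad\text{for }N=mv,\quad m\in\{6,7,9\}.
\end{equation}

The case $m=6$ gives the bound for even $N$. The case $m=7$, together with Theorem~\ref{thm:odd}, shows that the upper limit over odd $N$ is exactly $1/\sqrt7$. Since $1/\sqrt7<1/\sqrt6$, the sequence has no limit. For prime $N$ we have $\beta(N)\le(N+3)/(10N)$, so Theorem~\ref{thm:odd} gives the bound $1/\sqrt{10}$. The case $m=9$ of \eqref{eq:lower} supplies the entry $1/9$ in Table~\ref{tab:constants}.

Finally, the groups $\Z_{7v}$ have no subgroup of index $2$. Hence \eqref{eq:lower} shows that $1/7$ cannot be decreased in Theorem~\ref{thm:structure}.
\end{proof}

\subsection{Lee Codes of Distance Six}
The Lee weight of a word in $\Z_7^n$ is the least Lee weight of a vector of $\Z^n$ that reduces to it. A linear code with $r$ check symbols is a subspace of $\Z_7^n$ of codimension $r$.

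\begin{proof}[Proof of Theorem~\ref{thm:Lee}]
(a) Fix $c<7$, and let $\Lambda\subseteq\Z^n$ have minimum Lee distance at least $6$ and index $N\le cn^2$. By Lemma~\ref{lem:lattice}(b), $\Z^n/\Lambda$ contains a $5$-independent set $A$ of size $n$ with $\ker\varphi_A=\Lambda$. We have $n^2\ge N/c$, and $N\ge4n^2+2$ by Lemma~\ref{lem:basic}(c). For large $n$, Theorem~\ref{thm:structure} and Lemma~\ref{lem:lattice}(c) therefore show that $\Lambda$ is even.

Conversely, let $q$ be the least prime with $q\ge n$, so that $q=(1+o(1))n$. By Singer's theorem and Lemma~\ref{lem:sidon}, the group $\Z_7\times\Z_{q^2+q+1}$ contains a $5$-independent set $A$ of size $n$. Its order $N=(7+o(1))n^2$ is odd. The lattice $\ker\varphi_A$ has index at most $N$ and minimum Lee distance at least $6$. It contains the vector $Ne_1$, which has odd weight.

(b) A nonzero vector of $\Z^n$ of weight at most $5$ remains nonzero modulo $7$. Hence a linear code has minimum Lee distance at least $6$ if and only if the columns of a parity-check matrix are distinct and form a $5$-independent set. By Theorem~\ref{thm:odd},
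\[
s(\Z_7^{2j+1},5)\le(1+o(1))7^j.
\]

For the lower bound, the set $\{(x,x^2):x\in\F_{7^j}\}$ is a Sidon set in $\F_{7^j}^2$, since $x+y$ and $x^2+y^2$ determine $\{x,y\}$. By Lemma~\ref{lem:sidon}, the $7^j$ vectors $(1,x,x^2)$ are $5$-independent in $\Z_7\times\F_{7^j}^2\cong\Z_7^{2j+1}$. They are the columns of a parity-check matrix of a code of length $7^j$ with at most $2j+1$ check symbols. If there are fewer, we pass to a subcode, which is possible because $7^j>2j+1$.
\end{proof}

The codes in the last step are Lee-metric BCH codes of the kind studied by Roth and Siegel \cite{RS}. Theorem~\ref{thm:Lee}(b) shows that their length is asymptotically optimal among linear codes.

\subsection{The Case $t=4$ in Cyclic Groups}
Xiao and Zhou \cite{XZ} constructed lattice packings by Lee balls of radius $2$ whose density tends to $2/3$. In our language, these are $4$-independent sets of size $(1+o(1))\sqrt{N/3}$ in suitable abelian groups. We record a short construction of the same size in cyclic groups, based on the Sidon sets of Bose \cite{Bose}.

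\begin{pro}\label{pro:four}
If $q$ is a power of $3$ and $N=3(q^2-1)$, then $s(\Z_N,4)\ge q-1$. Consequently,
\[
\limsup_{N\to\infty}\frac{s(\Z_N,4)}{\sqrt N}\ge\frac1{\sqrt3}.
\]
\end{pro}

\begin{proof}
Write $\F_{q^2}=\F_q(\theta)$, where $\theta^2=a$ is a nonsquare in $\F_q$. The group $\Z_3\times\F_{q^2}^*$ is cyclic of order $N$. Let
\[
A=\{(1,1+y\theta):y\in\F_q^*\}.
\]
Consider a nontrivial relation of length at most $4$, with $u$ positive and $u'$ negative terms. We may assume that $u\ge u'$. The first coordinate gives $u\equiv u'\pmod3$, so $(u,u')$ is $(1,1)$, $(2,2)$ or $(3,0)$.

The first case is impossible because the elements of $A$ are distinct. The second is impossible because
\[
(1+y_1\theta)(1+y_2\theta)=1+ay_1y_2+(y_1+y_2)\theta
\]
determines $\{y_1,y_2\}$.

In the third case, $(1+y_1\theta)(1+y_2\theta)(1+y_3\theta)=1$. Comparing coefficients gives
\[
y_1y_2+y_1y_3+y_2y_3=0,\qquad y_1+y_2+y_3=-ay_1y_2y_3.
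\]
With $x_i=1/y_i$, these equations become $x_1+x_2+x_3=0$ and $x_1x_2+x_1x_3+x_2x_3=-a$. Eliminating $x_3$ in characteristic $3$ yields
\[
a=x_1^2+x_1x_2+x_2^2=(x_1-x_2)^2,
\]
contrary to the choice of $a$.
\end{proof}

\section{Concluding Remarks}
The case $t=5$ of Conjecture~\ref{conj:BR} is now settled, and the upper limit over groups of odd order is known exactly. We list three problems that our method leaves open.
\begin{enumerate}[label=(\alph*)]
\item The other cases of Conjecture~\ref{conj:BR} with $t\ge4$ remain open. For $t=5$, our proof depends on the existence of Sidon sets that asymptotically meet the counting bound. No such sets are known for sums of three or more elements, so we cannot make the same comparison for odd $t\ge7$. For even $t$, the existence of the limit requires constructions in cyclic groups of every large order.
\item Determine the upper limit of $s(\Z_N,5)/\sqrt N$ over primes, which lies in $[1/\sqrt{15},1/\sqrt{10}]$, and over even $N$, which lies in $[1/\sqrt6,1/2]$. By Theorem~\ref{thm:Lee}(a), the second problem concerns only even lattices.
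\item The constant $N_0$ in Theorem~\ref{thm:structure} is very large because we use the removal lemma. It would be useful to have a moderate bound, and to know whether Theorem~\ref{thm:Lee}(b) has an analogue for nonlinear codes.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AKSV} P.~Allen, P.~Keevash, B.~Sudakov and J.~Verstra\"ete, Tur\'an numbers of bipartite graphs plus an odd cycle, \emph{J. Combin. Theory Ser. B} 106 (2014), 134--162.

\bibitem{AES} B.~Andr\'asfai, P.~Erd\H os and V.~T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{Bajnok} B.~Bajnok, \emph{Additive Combinatorics: A Menu of Research Problems}, CRC Press, 2018.

\bibitem{BR} B.~Bajnok and I.~Ruzsa, The independence number of a subset of an abelian group, \emph{Integers} 3 (2003), A2.

\bibitem{Bose} R.~C. Bose, An affine analogue of Singer's theorem, \emph{J. Indian Math. Soc.} 6 (1942), 1--15.

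\bibitem{CHL} B.~Chen, J.~Huang and G.~Luo, The Golomb--Welch conjecture for lattice tilings, arXiv:2610.33983, 2026.

\bibitem{CFSZ} D.~Conlon, J.~Fox, B.~Sudakov and Y.~Zhao, The regularity method for graphs with few $4$-cycles, \emph{J. London Math. Soc.} 104 (2021), 2376--2401.

\bibitem{Etzion} T.~Etzion, Product constructions for perfect Lee codes, \emph{IEEE Trans. Inform. Theory} 57 (2011), 7473--7481.

\bibitem{GW} S.~W. Golomb and L.~R. Welch, Perfect codes in the Lee metric and the packing of polyominoes, \emph{SIAM J. Appl. Math.} 18 (1970), 302--317.

\bibitem{Green} B.~Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005), 340--376.

\bibitem{HA} P.~Horak and B.~F. AlBdaiwi, Diameter perfect Lee codes, \emph{IEEE Trans. Inform. Theory} 58 (2012), 5490--5499.

\bibitem{Kneser} M.~Kneser, Ein Satz \"uber abelsche Gruppen mit Anwendungen auf die Geometrie der Zahlen, \emph{Math. Z.} 61 (1955), 429--434.

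\bibitem{Kovacevic} M.~Kova\v cevi\'c, Lattice packings of cross-polytopes from Reed--Solomon codes and Sidon sets, \emph{Bull. London Math. Soc.} 54 (2022), 2372--2378.

\bibitem{Prendiville} S.~Prendiville, Solving equations in dense Sidon sets, \emph{Math. Proc. Cambridge Philos. Soc.} 173 (2022), 25--34.

\bibitem{RS} R.~M. Roth and P.~H. Siegel, Lee-metric BCH codes and their application to constrained and partial-response channels, \emph{IEEE Trans. Inform. Theory} 40 (1994), 1083--1096.

\bibitem{Singer} J.~Singer, A theorem in finite projective geometry and some applications to number theory, \emph{Trans. Amer. Math. Soc.} 43 (1938), 377--385.

\bibitem{XZ} A.~Xiao and Y.~Zhou, On the packing density of Lee spheres, \emph{Des. Codes Cryptogr.} 92 (2024).

\bibitem{ZG} T.~Zhang and G.~Ge, On linear diameter perfect Lee codes with distance $6$, \emph{J. Combin. Theory Ser. A} 201 (2024), 105816.

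\end{thebibliography}

\end{document}
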